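\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}

\title{\Large\textbf{A Short Proof of Existence for the Paneitz Curvature
Problem on $S^5$ and $S^6$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize\noindent{\bf Abstract.}
We give a short proof of the existence theorems of Ben Ayed and El Mehdi for
the prescribed Paneitz curvature on $S^5$ and $S^6$, under their hypotheses.
A Pohozaev identity at the highest peak shows that a subcritical solution which
blows up is a single bubble. One explicit vector field then yields the
topological conclusions. No expansion near a sum of bubbles is needed.\par}

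\section{Introduction and the Main Results}

The operator of Paneitz \cite{P} and Branson \cite{Br} is the fourth order
analogue of the conformal Laplacian. It governs the way the Paneitz curvature,
or $Q$-curvature, changes within a conformal class. On the round sphere $S^n$,
$n\geq5$, prescribing this curvature amounts to solving
\begin{equation}\label{main}
\mathcal Pu:=\Delta^2u-c_n\Delta u+d_nu=Ku^{\frac{n+4}{n-4}},
\qquad u>0\quad\text{on }S^n,
\end{equation}
with $c_n=\frac12(n^2-2n-4)$ and $d_n=\frac1{16}n(n-4)(n^2-4)$. Because of the
Kazdan--Warner obstruction, positivity of $K$ does not suffice. Sufficient
conditions in dimensions five and six were found by Djadli, Malchiodi and Ould
Ahmedou \cite{DMO}, and by Ben Ayed and El Mehdi \cite{BE}. This note gives a
simpler proof of the results of the latter paper.

We first fix the hypotheses. The function $K\in C^3(S^n)$ is positive. Its
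critical points $y_1,\dots,y_N$ are nondegenerate, have Morse indices
$k_1,\dots,k_N$, and satisfy
$$
\Delta K(y_i)<0\quad(i\leq l),\qquad \Delta K(y_j)>0\quad(j>l).
$$
Let $Z$ be a Morse--Smale pseudogradient of $K$. Thus $Z$ is a $C^1$ vector
field with hyperbolic zeros at the $y_i$, with $Z\cdot\nabla K<0$ elsewhere,
and whose stable and unstable manifolds $W_s(y_i)$, $W_u(y_j)$ are transverse.
Put $X=\overline{\bigcup_{i\leq l}W_s(y_i)}$ and
$G(x,y)=(1-\cos d(x,y))^{-1}$, and consider the following conditions.
\begin{itemize}
\item[$(A_1)$] $X$ is not contractible.
\item[$(A_2)$] $W_s(y_i)\cap W_u(y_j)=\emptyset$ whenever $i\leq l<j$.
\item[$(H)$] $\Delta K(y_i)\Delta K(y_j)<900\,G(y_i,y_j)^2K(y_i)K(y_j)$ for all
distinct $i,j\leq l$.
\end{itemize}
The main results of \cite{BE}, numbered 1.1, 1.2 and 1.4 there, are as follows.

\begin{thm}\label{t1}
If $n=5$ and $(A_1)$, $(A_2)$ hold, then \eqref{main} is solvable.
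\end{thm}
\begin{thm}\label{t2}
If $n=6$, $(H)$ holds and $\sum_{i\leq l}(-1)^{k_i}\neq1$, then \eqref{main}
is solvable.
\end{thm}
\begin{thm}\label{t3}
If $n=6$ and $(H)$, $(A_1)$, $(A_2)$ hold, then \eqref{main} is solvable.
\end{thm}
The same argument recovers a theorem of \cite{DMO}.
\begin{thm}\label{t4}
If $n=5$ and $\sum_{i\leq l}(-1)^{k_i}\neq-1$, then \eqref{main} is solvable.
\end{thm}
\noindent
We do not treat the index formula of \cite{DMO} on $S^6$ without $(H)$, which
is also reproved in \cite{BE}.

The proofs in \cite{BE} use the theory of critical points at infinity
\cite{B,BC}. They require the decomposition of Palais--Smale sequences,
expansions and coercivity near sums of arbitrarily many bubbles, a Morse lemma
at infinity, and an argument for positivity. The other established route is the
theory of isolated and isolated simple blow up points of Schoen--Zhang
\cite{SZ} and Li \cite{Li}. It was carried out for \eqref{main} in \cite{DMO},
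and through integral equations by Jin, Li and Xiong \cite{JLX}; see also
\cite{LTZ}.

We use neither theory. For a subcritical solution, we take the largest ball
around its maximum on which it stays below twice the bubble. If this ball is
not the whole sphere, some mass must lie away from the maximum. The Pohozaev
identity forbids this on $S^5$, and on $S^6$ it contradicts $(H)$. All
subcritical solutions therefore lie near single bubbles. There we write down a
descent field which traps them in a set that retracts onto $X$. This step needs
no Lyapunov--Schmidt reduction, and neither uniqueness nor nondegeneracy of the
solutions.

Several ingredients are borrowed. Subcritical approximation is used as in
\cite{SZ,Li} and, for Morse theory, as in Malchiodi--Mayer \cite{MM}. Working
with the integral equation and its Pohozaev identity follows \cite{JLX}. Our
radius is a version of the radius of influence of Druet \cite{D}, used for
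higher order operators in \cite{MP}, and Lemma \ref{lower} uses Schoen's point
selection. Proposition \ref{exp} combines the conformal change of variables of
Chang--Yang \cite{CY} with the spectral argument of Bianchi--Egnell \cite{BiE}.
Moving a bubble along a pseudogradient of $K$ is the idea of \cite{B,BE}, and
trapping regions come from Conley \cite{Co}. The conclusion of Proposition
\ref{one} is in substance known from the blow up theory cited above. What we
contribute is its direct proof and the short passage from it to the theorems.

Section 2 collects the tools, and Section 3 studies blow up. Section 4
constructs the vector field, and Section 5 proves the theorems. Two elementary
lemmas are proved in the Appendix.

\section{Preliminary Tools}

Let $n\in\{5,6\}$, and set
$$
m=n-4,\qquad p_0=\frac{n+4}{n-4},\qquad p=p_0-\tau,\qquad
\kappa=-\frac{8\,\Delta K}{m(n-2)K},
$$
where $\tau>0$ is small. Distances and balls $B(a,r)\subset S^n$ refer to the
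norm of $\R^{n+1}$, so that $G(x,y)=2|x-y|^{-2}$. Tangent vectors are regarded
as vectors of $\R^{n+1}$. All integrals over $S^n$ and its hypersurfaces are
divided by the volume of $S^n$. We replace $\mathcal P$ by $P=\mathcal P/d_n$,
which changes solutions only by a constant factor, and we give $H^2=H^2(S^n)$
the norm $\|u\|^2=\int uPu$.

We use the following classical facts about $P$ (see for instance
\cite[Section 1]{JLX}). Its eigenvalues on spherical harmonics increase
strictly with the degree, and the first two are $1$ and $p_0$. Its inverse is
\begin{equation}\label{green}
P^{-1}f(x)=\gamma\int\frac{f(y)}{|x-y|^m}\,dy,\qquad
\gamma^{-1}=\int\frac{dy}{|x-y|^m}.
\end{equation}
The conformal maps $\varphi$ of $S^n$ act isometrically on $H^2$ by
$u\mapsto|\det d\varphi|^{m/2n}\,u\circ\varphi$. The orbit $M$ of the constant
$1$ consists of the bubbles
$$
\delta_{a,\la}=\la^{m/2}b_{a,\la},\qquad
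b_{a,\la}(x)=\Big(1+\frac{\la^2-1}4|x-a|^2\Big)^{-m/2},\qquad
a\in S^n,\ \la\geq1,
$$
and $Pb_{a,\la}=\la^4b_{a,\la}^{p_0}$. We usually omit the subscripts. By Lin's
classification \cite{Lin}, the only smooth positive solution of
$\Delta^2U=16d_nU^{p_0}$ on $\R^n$ with $U(0)=1$ and $\nabla U(0)=0$ is
$$
U(z)=(1+|z|^2)^{-m/2}.
$$

Both halves of the proof rest on one vector. For a smooth domain
$\Omega\subset S^n$ with outer conormal $\nu$, and a positive $C^1$ function
$w$, put
$$
F_\Omega(w)=\frac{\int_\Omega\big(\nabla K-\frac{m\tau}2Kx\big)w^{p+1}}
{\int_\Omega Kw^{p+1}}\in\R^{n+1}.
$$
The divergence theorem on the sphere reads
$\int_\Omega\nabla f=\int_{\partial\Omega}f\nu+n\int_\Omega fx$. Taking
$f=Kw^{p+1}$ and using $m(p+1)=2n-m\tau$, we get
\begin{equation}\label{ibp}
(p+1)\int_\Omega Kw^p\Big(\frac m2wx-\nabla w\Big)
=F_\Omega(w)\int_\Omega Kw^{p+1}-\int_{\partial\Omega}Kw^{p+1}\nu.
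\end{equation}
The next lemma is a Taylor expansion, carried out in the Appendix. The symbol
$\top$ denotes orthogonal projection onto $T_aS^n\simeq\R^n$.

\begin{lem}\label{mom}
Consider a sequence along which $\tau\to0$ and $\la\to\infty$. Let $\Omega$ be
$S^n$, or a ball $B(a,\varrho)$ with $\la\varrho\to\infty$. Suppose that
$w\leq2b_{a,\la}$ in $\Omega$ and that $w(\exp_a(2z/\la))\to U(z)$ pointwise.
Then
\begin{align}
F_\Omega(w)^\top&=\nabla K(a)/K(a)+o(\la^{-1}),\label{Ft}\\
a\cdot F_\Omega(w)&=\frac m2\big(\kappa(a)\la^{-2}-\tau\big)
+o(\tau+\la^{-2})+o\big(\la^{-1}|\nabla K(a)|\big).\label{Fn}
\end{align}
The last error term is absent if $w=b_{a,\la}$.
\end{lem}

\section{Characterization of the Blow Up}

In this section $u$ runs through a sequence of positive solutions of
\begin{equation}\label{sub}
Pu=Ku^p,\qquad\text{with }\tau\to0\text{ and }\max u\to\infty.
\end{equation}
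No energy bound is assumed. We suppress the index of the sequence and pass to
subsequences freely. The positive constants $c,C$ do not depend on the index.

\begin{pro}\label{one}
Let $n=5$, or let $n=6$ and assume $(H)$. Along a subsequence there are
$a,\la$ and an index $i\leq l$ such that
$$
\big\|\,u/\|u\|-\delta_{a,\la}\big\|\to0,\qquad a\to y_i,\qquad
\tau\la^2\to\kappa(y_i).
$$
\end{pro}

A \emph{peak} is a sequence of critical points $a$ of $u$ with
$u(a)\geq c\max u$. Given a peak, set
$$
\la^4=K(a)u(a)^{p-1},\qquad w=u/u(a),\qquad b=b_{a,\la}.
$$
Then $w\leq C$ and $Pw=\la^4Kw^p/K(a)$. Interior elliptic estimates at scale
$1/\la$ give $|\nabla w|\leq C\la$ on $S^n$, as well as local compactness of
the rescaled functions. Since $w(a)=1$, the contribution of $B(a,c/\la)$ in
\eqref{green} gives $w\geq cb$. Lin's theorem therefore yields
\begin{equation}\label{lim}
w(\exp_a(2z/\la))\to U(z)\quad\text{locally uniformly in }\R^n.
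\end{equation}
We write the equation as
\begin{equation}\label{pot}
\Phi(x):=\Big(\frac\la2\Big)^mw(x)=\int\frac{d\mu(y)}{|x-y|^m},\qquad
d\mu=\frac{\gamma\la^n}{2^mK(a)}Kw^p\,dy.
\end{equation}

Call the peak \emph{free} if $w<2b$ on $S^n$ for every term of the sequence,
and \emph{obstructed} if this fails for every term. For an obstructed peak, let
$$
r=\min\{|x-a|:\ w(x)\geq2b(x)\},\qquad \Omega=B(a,r/2),\qquad
h=r^m\int_{\Omega^c}\frac{d\mu(y)}{|y-a|^m}.
$$
By \eqref{lim}, $\la r\to\infty$. Integrating the equation of $b$ gives
$\gamma2^{-m}\la^n\int b^{p_0}=\gamma\int(\la/2)^mb\to1$. Since $w\leq2b$ in
$\Omega$, dominated convergence in the variable $z$ shows that
\begin{equation}\label{mass}
\mu(\Omega)\to1,\qquad \lim_{R\to\infty}\lim\mu(B(a,R/\la))=1.
\end{equation}
Moreover, as $mp\to n+4$,
\begin{equation}\label{dens}
\text{wherever }\Phi\leq Cr^{-m},\text{ the density of $\mu$ is }
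O\big(\la^n(\la r)^{-mp}\big)=o(r^{-n}).
\end{equation}
This applies in particular on the annulus $r/4\leq|x-a|\leq r$. We now bound
$h$ from above and from below.

\begin{lem}\label{upper}
Let $a$ be an obstructed peak. If $n=5$, then $h\to0$. If $n=6$, then
$60h\leq r^2\kappa(a)+o(1)$ and $r^3|\nabla K(a)|\to0$.
\end{lem}

\begin{proof}
Differentiating \eqref{pot} along the sphere gives
$$
\frac m2\Phi(x)x-\nabla\Phi(x)=m\int\frac{x-y}{|x-y|^{m+2}}\,d\mu(y).
$$
We integrate over $\Omega$ against $\mu$. The kernel is integrable and
antisymmetric, so $\Omega\times\Omega$ contributes nothing. With
$F=F_\Omega(w)$ and $E=\int_\Omega\Phi\,d\mu$, formula \eqref{ibp} becomes the
Pohozaev identity
\begin{equation}\label{poh}
EF=m(p+1)I+\beta,\qquad
I=\int_\Omega\int_{\Omega^c}\frac{x-y}{|x-y|^{m+2}}\,d\mu(y)\,d\mu(x).
\end{equation}
Here $\beta$ is the integral over $\partial\Omega$ of $\Phi\nu$ times the
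density of $\mu$. By \eqref{dens} and $|a\cdot\nu|\leq r$, we have
$|\beta|=o(r^{-m-1})$ and $a\cdot\beta=o(r^{-m})$. By dominated convergence,
$$
E=(\sigma_n+o(1))\Big(\frac\la2\Big)^m,\qquad
\sigma_n=\frac{\int_{\R^n}U^{p_0+1}}{\int_{\R^n}U^{p_0}},\qquad
\sigma_6=\frac{\int_0^\infty s^2(1+s)^{-6}ds}{\int_0^\infty s^2(1+s)^{-5}ds}
=\frac25.
$$

The key point is that $a\cdot(x-y)=\frac12(|y-a|^2-|x-a|^2)\geq0$ on
$\Omega\times\Omega^c$. Keeping only $x\in B(a,R/\la)$ and using \eqref{mass},
we obtain
\begin{equation}\label{sign}
a\cdot I\geq\big(\tfrac12-o(1)\big)hr^{-m}.
\end{equation}
We also have $|I|\leq C(1+h)r^{-m-1}$. Indeed, where $|y-a|\geq r$ we use
$|x-y|\geq|y-a|/2$, and where $r/2\leq|y-a|\leq r$ we use \eqref{dens} and
$m+1<n$. Hence \eqref{poh} and \eqref{Ft} give
\begin{equation}\label{grad}
\la^{-1}|\nabla K(a)|\leq C(1+h)(\la r)^{-m-1}+o(\la^{-2}).
\end{equation}
Now take the scalar product of \eqref{poh} with $r^ma$, and insert
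\eqref{sign}, \eqref{Fn} and \eqref{grad}. The terms in $\tau$ in \eqref{Fn}
have a negative sum and may be dropped. Since $\la^{m-2}r^m$ is bounded, we
find
$$
nh\leq2^{-m-1}m\,\sigma_n\,\la^{m-2}r^m\kappa(a)+o(1+h).
$$
So $h$ is bounded, and it tends to zero if $m=1$. If $m=2$, the inequality
reads $6h\leq\frac1{10}r^2\kappa(a)+o(1)$, and \eqref{grad} gives the last
assertion.
\end{proof}

\begin{lem}\label{lower}
At an obstructed peak, $\liminf h>0$. If in addition $r\geq c$, then
$\liminf\max_{\Omega^c}w>0$.
\end{lem}

\begin{proof}
Let $r\leq|x_0-a|\leq Cr$ and $B=B(x_0,r/2)$, so that $B\subset\Omega^c$. We
claim that
\begin{equation}\label{claim}
\sup_Bw\to0\quad\Longrightarrow\quad\Phi\leq Cr^{-m}\text{ on }B(x_0,r/4).
\end{equation}
Put $d(x)=r/2-|x-x_0|$, and let $x$ maximize $d^m\Phi$ on $\overline B$. For
$0<\ell\leq d(x)/2$ we have $\Phi\leq2^m\Phi(x)$ on $B(x,\ell)$. Split the
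integral \eqref{pot} into the parts outside and inside this ball. Since
$\mu(\Omega)$ and $h$ are bounded, we get
$$
\Phi(x)\leq C_1\ell^{-m}+C(\la\ell)^4w(x)^{p-1}\Phi(x).
$$
If $d(x)^m\Phi(x)\geq2^{m+1}C_1$, we may choose $\ell^m=2C_1/\Phi(x)$. Then
$(\la\ell)^m=C/w(x)$, and hence $1\leq Cw(x)^{p-1-4/m}$. This is impossible,
because $w(x)\to0$ and $p-1-4/m\to4/m$. So $d^m\Phi\leq C$ on $B$, which proves
\eqref{claim}.

Suppose that $h\to0$ along a subsequence. Choose $x_0$ with $|x_0-a|=r$ and
$w(x_0)\geq2b(x_0)$, so that $r^m\Phi(x_0)\geq2-o(1)$. We have
$\mu(B)\leq Ch\to0$. Since $|\nabla w|\leq C\la$, a point of $B$ with
$w\geq c$ would keep $\mu(B)$ away from zero. Hence $\sup_Bw\to0$, and
\eqref{claim} applies. Now compute $r^m\Phi(x_0)$ from \eqref{pot}.
\begin{itemize}
\item The ball $\Omega$ contributes $1+o(1)$, by \eqref{mass}.
\item The ball $B(x_0,r/4)$ contributes $o(1)$, by \eqref{claim} and
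\eqref{dens}.
\item Elsewhere $|y-a|\leq5|y-x_0|$, so the rest contributes at most
$5^mh=o(1)$.
\end{itemize}
Thus $2\leq1+o(1)$, a contradiction.

Finally, suppose that $r\geq c$ and $\max_{\Omega^c}w\to0$. Applying
\eqref{claim} at a maximum point of $\Phi$ on $\{|x-a|\geq r\}$, we see that
$\Phi\leq C$ on $\Omega^c$. Then \eqref{dens} gives $h\to0$, which has just
been excluded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{one}]
Let $a$ be a maximum point of $u$. We first show that this peak cannot be
obstructed. For $n=5$ this is immediate from Lemmas \ref{upper} and
\ref{lower}.

Let $n=6$, and suppose that it is obstructed. The two lemmas give $r\geq c$,
$\kappa(a)\geq c$ and $\nabla K(a)\to0$. Hence $a\to y_i$ with $i\leq l$. Let
$a'$ maximize $w$ on $\Omega^c$. Then $w(a')\geq c$, whereas $w\to0$ on
$r/2\leq|x-a|\leq r$. So $|a'-a|>r$, and $a'$ is a peak. We mark its data with
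primes. As $w'(a)\geq1$ and $b'(a)\to0$, this peak is obstructed and
$r'\leq|a-a'|$. It follows that $a'\to y_j$ with $j\leq l$ and $j\neq i$, and
that $\Omega\cap\Omega'=\emptyset$.

The measures $\mu$ and $\mu'$ are proportional, so by \eqref{mass} the
restriction of $\mu$ to $\Omega'$ concentrates at $a'$. Therefore
$hr^{-2}\geq(1-o(1))|a-a'|^{-2}\mu(\Omega')$, and likewise with the peaks
exchanged. Lemma \ref{upper} now gives
$$
\kappa(y_i)+o(1)\geq30\,G(y_i,y_j)\,\mu(\Omega'),\qquad
\kappa(y_j)+o(1)\geq30\,G(y_i,y_j)\,\mu'(\Omega).
$$
By proportionality, $\mu(\Omega')\mu'(\Omega)=\mu(\Omega)\mu'(\Omega')\to1$.
Since $\kappa=-\Delta K/K$ for $n=6$, the product of the two inequalities
contradicts $(H)$.

We may thus assume that $a$ is free. On the whole sphere the identity
\eqref{poh} has neither an interaction term nor a boundary term, so
$F_{S^n}(w)=0$. By \eqref{Ft}, $\nabla K(a)=o(1/\la)$, and $a$ tends to some
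$y_i$. By \eqref{Fn}, $\tau\la^2\to\kappa(y_i)$. This forces
$\kappa(y_i)\geq0$, that is, $i\leq l$. Finally, with $q=2n/(n+4)$, Sobolev's
inequality and dominated convergence give
$$
\|\la^{m/2}w-\delta_{a,\la}\|^q\leq
C\la^n\int\Big|\frac{K}{K(a)}w^p-b^{p_0}\Big|^q\to0.
$$
As $\|\delta_{a,\la}\|=1$, the proposition follows.
\end{proof}

\section{Expansion of the Gradient and a Descent Field}

On the open set $\cO=\{u\in H^2:\ u_+\neq0\}$, where $u_+=\max(u,0)$, consider
the $C^2$ functional
$$
J(u)=\frac12\|u\|^2-\frac1{p+1}\log\int Ku_+^{p+1},\qquad
\nabla J(u)=u-\frac{P^{-1}(Ku_+^p)}{\int Ku_+^{p+1}}.
$$
The set $\cO$ is star-shaped about the constant $1$. Since
$J(u)\geq\frac12\|u\|^2-\log\|u\|-C$, the functional is bounded below and its
sublevel sets are bounded. On each of them $\int Ku_+^{p+1}$ stays away from
zero, so they are closed in $H^2$. As $p<p_0$, on each of them $\nabla J$ is
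the identity minus a compact map. In particular the Palais--Smale condition
holds. A critical point of $J$ has norm one and is positive by \eqref{green}.
It is therefore a multiple of a positive solution of $Pu=Ku^p$.

With $\theta=\log\la$ we have
$\delta_{a,\la}=(\cosh\theta-\sinh\theta\;a\cdot x)^{-m/2}$. The orbit $M$ is a
smooth embedded submanifold of $H^2$. Its invariant metric is a multiple of the
hyperbolic metric $d\theta^2+\sinh^2\theta\,|da|^2$, and $T_1M$ is the space of
spherical harmonics of degree one. Since a group of isometries of $H^2$ acts
transitively on $M$, its second fundamental form is bounded and it has a
tubular neighbourhood of uniform radius. There we write, uniquely and smoothly,
$$
u=\delta+v,\qquad\delta=\delta_{a,\la}\in M,\qquad v\perp T_\delta M,
$$
and we put $t=\tau\la^2$. Fix $\Lambda>1$ with
$\Lambda^{-1}<\kappa(y_i)<\Lambda$ for all $i\leq l$. The estimates of this
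section are uniform in $a\in S^n$ and $t\in[\Lambda^{-1},\Lambda]$ as
$\tau\to0$.

\begin{pro}\label{exp}
Let $\rho=\sqrt\tau\,|\nabla K(a)|+\tau$. For small $\tau$ and $\|v\|$,
$$
\|\nabla J(\delta)\|\leq C\rho,\qquad
\|\nabla J(\delta+v)-\nabla J(\delta)-Q_\delta v\|\leq C(\rho+\|v\|)\|v\|.
$$
Here $Q_\delta$ is self-adjoint, vanishes on $T_\delta M$, and satisfies
$\langle Q_\delta v,v\rangle\geq c\|v\|^2$ for $v\perp T_\delta M$.
\end{pro}

\begin{proof}
Apply a conformal map $\varphi$ whose action sends $\delta$ to $1$. Up to an
additive constant in $J$, this replaces $K$ by the weight
$\omega=(Kb^{-\tau}/K(a))\circ\varphi$. Since $\la^{-m}\leq b\leq1$ and
$\tau\log\la\to0$, the weight is bounded. Moreover, as $n>4$,
$$
\int|\omega-1|^2\leq
C\int\big(|\nabla K(a)||x-a|+|x-a|^2+\tau|\log b|\big)^2\delta^{p_0+1}
\leq C\rho^2.
$$
Let $\|\psi\|=1$. Taylor's formula and the embeddings
$H^2\subset L^{p_0+1}\subset L^4$ give, up to errors $O((\rho+\|v\|)\|v\|)$,
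$$
\int\omega(1+v)_+^p\psi\simeq\int\omega\psi+p_0\int v\psi,\qquad
\int\omega(1+v)_+^{p+1}\simeq\int\omega+(p_0+1)\int v.
$$
Also $\int\omega\psi=\langle1,\psi\rangle+O(\rho)$ and $\int\omega=1+O(\rho)$.
Taking the quotient proves both estimates, with
$$
\langle Q_1v,\psi\rangle=\langle v,\psi\rangle-p_0\int v\psi
+(p_0+1)\int v\int\psi.
$$
The operator $Q_1$ equals $2$ on constants and $1-p_0P^{-1}$ on all other
spherical harmonics. It thus vanishes in degree one, and is bounded below by a
positive constant in the remaining degrees.
\end{proof}

Define a tangent field on $M\setminus\{1\}$ by
$$
\xi=e\cdot\Big(\frac m2\delta x-\nabla\delta\Big),\qquad
e=-(\log t)\,a-\sqrt\tau\,Z(a).
$$
Differentiating the formula for $\delta_{a,\la}$ shows that $\xi$ is the
velocity of $\delta$ when $\dot\theta=e\cdot a$ and
$\dot a=\coth\theta\;e^\top$. In particular $\|\xi\|\leq C$. For a constant
$L\geq1$, extend it to the tubular neighbourhood by
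$$
V(\delta+v)=\xi+A-Lv.
$$
Here $A\in T_\delta M$ is the correction which keeps $v$ normal as $\delta$
moves. It is defined by $\langle A,\psi\rangle=-\langle v,D_\xi\psi\rangle$ for
tangent fields $\psi$ on $M$, so $\|A\|\leq C\|\xi\|\|v\|$. The field $V$ is of
class $C^1$, and along its flow
\begin{equation}\label{flow}
\dot a=-\sqrt\tau\coth\theta\;Z(a),\qquad \dot t=-2t\log t,\qquad
(\|v\|^2)^{\textstyle\cdot}=-2L\|v\|^2.
\end{equation}
For small $\eta>0$ and $i\leq l$, consider the open sets
$$
D_i=\{\delta_{a,\la}+v:\ |a-y_i|<\eta,\ \Lambda^{-1}<t<\Lambda,\
\|v\|<1/L\},\qquad D=\bigcup_{i\leq l}D_i.
$$

\begin{pro}\label{desc}
Choose $L$ large, then $\eta$ small, and then $\tau$ small. Let
$u=\delta_{a,\la}+v\notin D$ satisfy $t\in[\Lambda^{-1},\Lambda]$,
$\|v\|\leq1/L$ and $|a-y_j|\geq\eta$ for all $j>l$. Then
$$
\langle\nabla J(u),V(u)\rangle\leq-c\tau.
$$
\end{pro}

\begin{proof}
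We have $\|V\|\leq C$ and $Q_\delta(\xi+A)=0$. Proposition \ref{exp} therefore
gives, with constants independent of $L$,
$$
\langle\nabla J(u),V\rangle\leq\langle\nabla J(\delta),\xi\rangle
-(cL-C)\|v\|^2+CL\rho\|v\|.
$$
Fix $L$ so large that $cL-C\geq2$. The last two terms then add up to at most
$-\|v\|^2+C\rho^2$. Since $\langle\delta,\xi\rangle=0$, formula \eqref{ibp}
shows that $-(p+1)\langle\nabla J(\delta),\xi\rangle=e\cdot F_{S^n}(b)$. By
Lemma \ref{mom},
\begin{align*}
-(p+1)\langle\nabla J(u),V\rangle\geq{}&
\sqrt\tau\,\frac{|Z\cdot\nabla K|(a)}{K(a)}
+\frac{m\tau}2\Big(1-\frac{\kappa(a)}t\Big)\log t+\|v\|^2\\
&-C\tau|\nabla K(a)|^2-o(\tau).
\end{align*}
The first and third terms are nonnegative, and the others are $O(\tau)$. If $a$
is at distance at least $\eta$ from every critical point of $K$, the first term
dominates. If $\|v\|=1/L$, the third does. In the remaining case
$|a-y_i|<\eta$ for some $i\leq l$, and $t=\Lambda^{\pm1}$. By the choice of
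$\Lambda$, the second term is then at least $c\tau$, with $c$ independent of
small $\eta$. It dominates $C\tau|\nabla K(a)|^2=O(\eta^2\tau)$.
\end{proof}

\section{Proofs of Theorems}

Throughout this section, $n=5$, or $n=6$ and $(H)$ holds. We assume that
\eqref{main} has no solution.

\begin{lem}\label{crit}
Given $L$ and $\eta$, every critical point of $J$ lies in $D$ when $\tau$ is
small.
\end{lem}

\begin{proof}
Otherwise take critical points outside $D$ with $\tau\to0$. They have the form
$u/\|u\|$, where $u>0$ and $Pu=Ku^p$. From $\int u=\int Ku^p$ we get
$\max u\geq c$. If $\max u$ were bounded along a subsequence, elliptic
estimates and \eqref{green} would produce a solution of \eqref{main}. So
$\max u\to\infty$, and Proposition \ref{one} applies. The normal component of
$u/\|u\|$ then tends to zero, and its projection onto $M$ lies at hyperbolic
distance $o(1)$ from the bubble found there. The parameters of this projection
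therefore also satisfy $a\to y_i$ and $t\to\kappa(y_i)$. Hence
$u/\|u\|\in D_i$ eventually, a contradiction.
\end{proof}

Condition $(A_2)$ enters only through the following fact about the flow of $Z$,
which is proved in the Appendix.

\begin{lem}\label{nbd}
Under $(A_2)$, the set $X$ is a retract of a compact set $Y\subset S^n$ which
is forward invariant under $-Z$, contains $y_1,\dots,y_l$ in its interior, and
contains no $y_j$ with $j>l$.
\end{lem}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t3}]
Take $\eta$ so small that $B(y_i,\eta)\subset Y$ for $i\leq l$ and
$B(y_j,\eta)\cap Y=\emptyset$ for $j>l$. Fix the parameters so that
Proposition \ref{desc} and Lemma \ref{crit} apply. The closed set
$$
\cN=\{\delta_{a,\la}+v:\ a\in Y,\ \Lambda^{-1}\leq t\leq\Lambda,\
\|v\|\leq1/L\}
$$
contains $D$. By \eqref{flow}, it is forward invariant under $V$.

By Proposition \ref{desc}, the closed set $\cN\setminus D$ has an open
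neighbourhood on which $V$ is bounded and
$\langle\nabla J,V\rangle<-c\tau/2$. Let $\chi:H^2\to[0,1]$ be locally
Lipschitz, supported in this neighbourhood, and equal to one near
$\cN\setminus D$. Put $W=\chi V-(1-\chi)\nabla J$. Then
\begin{equation}\label{lyap}
\langle\nabla J,W\rangle\leq-\min\big(c\tau/2,\|\nabla J\|^2\big),
\end{equation}
and $W$ is bounded on sublevel sets of $J$. Its flow $\phi_s$ is therefore
defined on $\cO$ for all $s\geq0$. The set $\cN$ is forward invariant under
this flow, because $W=V$ near $\cN\setminus D$, while $D$ is open and contained
in $\cN$.

Since $J$ is bounded below, \eqref{lyap} and the Palais--Smale condition show
that every orbit accumulates at a critical point. By Lemma \ref{crit}, every
orbit thus enters the open set $D$, and it stays in $\cN$ from then on.
Consequently each compact subset of $\cO$ is carried into $\cN$ by some
$\phi_T$.

Define $\iota:Y\to\cN$ by $\iota(a)=\delta_{a,1/\sqrt\tau}$, and
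$\pi:\cN\to Y$ by $\pi(\delta_{a,\la}+v)=a$. Choose $T$ for the compact set
$\{(1-s)\iota(a)+s:\ a\in Y,\ 0\leq s\leq1\}\subset\cO$. The homotopies
$$
a\mapsto\pi\phi_{sT}(\iota(a)),\qquad
a\mapsto\pi\phi_T\big((1-s)\iota(a)+s\big),\qquad 0\leq s\leq1,
$$
taken one after the other, join the identity of $Y$ to a constant map. So $Y$
is contractible, and so is its retract $X$. This contradicts $(A_1)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t2} and \ref{t4}]
Transversality was not used in Section 4, so we may take $Z=-\nabla K$. Fix the
parameters as in Proposition \ref{desc} and Lemma \ref{crit}, with the sets
$\overline{D_i}$ disjoint. Let $c_*>\sup_DJ$. As there is no critical value in
$[c_*,\infty)$, the gradient flow deforms $\cO$ onto $\{J\leq c_*\}$, which is
therefore contractible.

We use the Poincar\'e--Hopf formula in Hilbert space \cite[Chapter II]{C}. Let
$f$ be a $C^2$ functional whose gradient is the identity minus a compact map,
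and let $c_*$ be a regular value with $\{f\leq c_*\}$ bounded. Then the
Leray--Schauder degree of $\nabla f$ on $\{f<c_*\}$ is the Euler characteristic
of $\{f\leq c_*\}$. This applies to $J$, since modifying the logarithm near
zero extends $J$ to $H^2$ without affecting this sublevel set. By Lemma
\ref{crit} and excision,
$$
\sum_{i\leq l}\deg(\nabla J,D_i,0)=1.
$$

On $\overline{D_i}$, the field $-V/L=u-\big(\delta+(\xi+A)/L\big)$ is also the
identity minus a compact map. By Proposition \ref{desc}, its scalar product
with $\nabla J$ is positive on $\partial D_i$, so the two fields have the same
degree. The only zero of $V$ in $D_i$ is at $a=y_i$, $t=1$, $v=0$. The term $A$
vanishes there to second order, so the linearization of $-V$ is block diagonal
in $(a,t,v)$. Its blocks are positive multiples of $-\nabla^2K(y_i)$, of $1$,
and of the identity. The degree is thus $(-1)^{n-k_i}$. We conclude that
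$\sum_{i\leq l}(-1)^{k_i}=(-1)^n$, contrary to the hypothesis.
\end{proof}

\section{Appendix}

\subsection{The Moments of a Bubble}

\begin{proof}[Proof of Lemma \ref{mom}]
Write $x=\exp_a\zeta$ with $\zeta=2z/\la$, and let $[\,\cdot\,]$ denote the
mean over $\Omega$ with weight $w^{p+1}$. We have
$w^{p+1}\leq C(1+|z|)^{-2n+m\tau}$, and
$\int|z|^2U^{p_0+1}=\frac n{n-2}\int U^{p_0+1}$ on $\R^n$. Dominated
convergence gives
$$
[\zeta]=o(\la^{-1}),\qquad
[\zeta\otimes\zeta]=\frac{4}{(n-2)\la^2}\,\mathrm{Id}+o(\la^{-2}),\qquad
[|\zeta|^3]=O(\la^{-3}).
$$
If $w=b$, then $[\zeta]=0$ by symmetry. The component of $a$ tangent to the
sphere at $x$ is $-\sin|\zeta|$ times the radial unit vector. Hence
\begin{align*}
a\cdot\nabla K(x)&=-\nabla K(a)\cdot\zeta-\nabla^2K(a)(\zeta,\zeta)
+O(|\zeta|^3),\\
\nabla K(x)^\top&=\nabla K(a)+\nabla^2K(a)\zeta+O(|\zeta|^2).
\end{align*}
Also $[K]=K(a)+o(\la^{-1})$ and $[Kx]=K(a)a+O(\la^{-1})$. Substituting in
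$F_\Omega(w)=\big([\nabla K]-\frac{m\tau}2[Kx]\big)/[K]$ gives \eqref{Ft} and
\eqref{Fn}.
\end{proof}

\subsection{An Invariant Set Around $X$}

\begin{proof}[Proof of Lemma \ref{nbd}]
We use two standard properties of a $C^1$ gradient-like Morse--Smale flow on a
closed manifold. The closure of $W_s(y_i)$ is the union of those $W_s(y_j)$ for
which $W_s(y_i)\cap W_u(y_j)\neq\emptyset$ \cite{S}. The stable manifolds are
the open cells of a CW decomposition \cite[Theorem 1]{AM}.

By $(A_2)$, therefore, $X=\bigcup_{i\leq l}W_s(y_i)$ and this set is a
subcomplex. It is thus a retract of a compact neighbourhood $O$, which we may
take to contain no $y_j$ with $j>l$. Let $Y$ be the set of points whose forward
orbit under $-Z$ stays in $O$. This set is compact and forward invariant. Since
$X\subset Y\subset O$, it retracts onto $X$.

Suppose that some $y_i$, $i\leq l$, is not interior to $Y$. Then there are
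points tending to $y_i$ whose orbits under $-Z$ reach $\partial O$, and the
first hitting times tend to infinity. A limit $z\in\partial O$ of the hitting
points has its whole forward orbit under $Z$ in $O$. This orbit converges to a
critical point of $K$ in $O$, so $z\in X$. This is impossible, because $X$ lies
in the interior of $O$.
\end{proof}

\end{document}
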